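\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Aff}{Aff}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\title[Equivalences between blocks of the Brauer algebra]
{Threshold ideals and equivalences between blocks of the Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The translation principle of Cox, De Visscher and Martin produces Morita
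equivalences between blocks of complex Brauer algebras. We determine exactly
which pairs of blocks are equivalent, for all ranks and all parameters. Morita
equivalence, derived equivalence and stable equivalence of Morita type turn out
to coincide. Apart from one family of blocks with parameter zero, and one
coincidence coming from triality, the equivalence classes are in bijection with
the threshold ideals of the Bruhat order of type $D_\infty/A_\infty$, and each
of them occurs for every integer parameter. A low rank example shows that the
facet and the number of simple modules do not determine a block.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

The Brauer algebra $B_n(\delta)$ \cite{brauer} is spanned by the pairings of
$2n$ points, with closed loops in a product evaluated to $\delta$. Over $\CC$ it
is semisimple unless $\delta$ is an integer \cite{wenzl}. For integral $\delta$,
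Cox, De Visscher and Martin showed that its blocks are given by the orbits of a
reflection group of type $D$ \cite{cdm,cdm2}. They went on to prove a
translation principle \cite[Corollary 6.8]{cdm3}: for fixed $\delta\neq0$,
weights in a common facet give rise to the same decomposition numbers, the same
extension groups between standard modules, and Morita equivalences between
suitably truncated blocks.

The decomposition numbers were later found by Martin \cite{martin} (see also
\cite{cd}). Ehrig and Stroppel \cite{esk,esnw} explained his answer by realising
each block as an idempotent truncation of a parabolic category $\cO$, or
equivalently of a type $D$ arc algebra \cite{esd}. This gives further Morita
equivalences, now between different facets and different values of $\delta$.

These results are sufficient conditions for equivalence. They do not say whether
other Morita equivalences exist, or whether the blocks fall into larger derived
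or stable equivalence classes, as those of the symmetric groups do \cite{cr}.
The aim of this paper is to settle these questions. From the weights of a block
$B$ one can read off numbers $|a_1|<a_2<a_3<\cdots$ and $\tau$ such that the cell
modules of $B$ are labelled by the \emph{threshold ideal}
$$I(B)=\Bigl\{S\subset\{1,2,\ldots\}\ :\ |S|\text{ is even and }
\sum_{i\in S}a_i\leq\tau\Bigr\}.$$
Call a block \emph{exceptional} if it is the block of the empty partition for
$B_n(0)$, with $n>0$ even. Allowing both $n$ and $\delta$ to vary, we will show
(Theorem \ref{main} and Proposition \ref{realise}) that:
\begin{enumerate}
\item two blocks which are derived equivalent, or stably equivalent of Morita
type, are Morita equivalent;
\item non-exceptional blocks $B$ and $B'$ are equivalent if and only if
$I(B)=I(B')$, up to one identification between two ideals with four elements,
while an exceptional block is equivalent to no other block;
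\item every threshold ideal occurs for every integer $\delta$.
\end{enumerate}
The sufficiency in (2) follows from the work of Ehrig and Stroppel. Our main
contributions are (1) and the necessity in (2). An analogous Morita
classification for the blocks of ordinary category $\cO$ is due to Coulembier
\cite{coul}.

The paper is organised as follows. Section \ref{review} recalls what we need
about category $\cO$, and Section \ref{threshold} relates this to the Brauer
algebra. In Section \ref{deform} we deform $\delta$ and transport the deformation
along a derived equivalence. The central characters of the deformed algebra,
taken to first order, recover $I(B)$ as a configuration of points in an affine
space. The idea of extracting such a configuration from the centre of a deformed
Koszul algebra comes from \cite{blppw}. Here the transported deformation need not
be graded, so we have to control all deformations. In Section \ref{affine} we
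prove that the configuration determines the ideal unless it is a simplex. The
simplices are told apart by Hochschild cohomology.

Stable equivalences need a different invariant. In Section \ref{stable} we
recover the barycentre of $I(B)$ from extension groups between simple modules,
and then use Chow's argument \cite{chow} that a threshold set is determined by
its size and barycentre. In the final section we give two blocks of $B_{10}(2)$
which meet the fundamental alcove and have five simple modules each, but are not
equivalent. Thus the last assertion of \cite[Corollary 6.8]{cdm3} needs a
stronger hypothesis than equality of the numbers of simples.

\section{A review of parabolic category $\cO$ in type $D$}\label{review}

We work over $\CC$, and all equivalences are $\CC$-linear. Put
$[N]=\{1,\ldots,N\}$.

Order the finite sets of positive integers by declaring that $T\leq S$ if $T$ can
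be reached from $S$ by repeatedly deleting two elements, or replacing an element
by a smaller non-element. Let $\cP$ be the poset of such sets of even size. By an
\emph{ideal} we mean a finite non-empty downward closed subset of $\cP$. We
abbreviate $\{2,3\}$ to $23$, $\{1,2,3,j\}$ to $123j$, and so on. The ideals
which do not contain $24$ are
$$C_m=\{\emptyset,12,13,\ldots,1m\}\quad(m\geq1),\qquad
F_m=C_{m-1}\cup\{23\}\quad(m\geq4),$$
each of which has $m$ elements.

We identify $S$ with the vector $\sum_{i\in S}\epsilon_i$. The simple roots of
type $D$ are $\alpha_1=\epsilon_1+\epsilon_2$ and
$\alpha_i=\epsilon_i-\epsilon_{i-1}$ for $i\geq2$. When $S\in\cP$ is expanded in
these, the coefficient of $\alpha_1$ is $|S|/2$, that of $\alpha_i$ for $i\geq3$
is $|\{s\in S:s\geq i\}|$, and the sum of all the coefficients is the
\emph{length} $\ell(S)=\sum_{s\in S}(s-1)$. We write $h(I)$ for the greatest
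length in an ideal $I$.

The \emph{cups} of $S\in\cP$ are defined as follows. Run through $S$ in
increasing order, and join $j\in S$ to the largest positive integer $i<j$ which
is not in $S$ and not yet joined, if there is one. These are the cups of the
first kind. If $s_1<s_2<\cdots$ are the elements of $S$ left over, join $s_1$ to
$s_2$, $s_3$ to $s_4$, and so on, leaving at most one. These are the cups of the
second kind. Let $d(S)$ be the number of cups. For a set $\kappa$ of cups, let
$S^\kappa\leq S$ be obtained by \emph{flipping} them, that is, by taking the
symmetric difference of $S$ with their endpoints. The sets $S^\kappa$ are the
vertices of a parallelotope of dimension $d(S)$, and we denote this set of
vertices by $Q(S)$. Two sets are \emph{adjacent} if one is obtained from the
other by flipping a single cup.

For $N\geq4$ let $\bA_N$ be the basic algebra of the principal block of parabolic
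category $\cO$ for $\mathfrak{so}_{2N}$ with Levi subalgebra $\mathfrak{gl}_N$.
Its primitive idempotents $e_S$, simple modules $L(S)$, standard modules
$\Delta(S)$ and projectives $P(S)$ are labelled by the even subsets of $[N]$. Here
$S$ records which entries of $\rho=(0,1,\ldots,N-1)$ change sign in the
$\rho$-shifted highest weight. We will use two sets of facts.

\begin{enumerate}
\item[(O1)] \cite{bgs,esd} The algebra $\bA_N$ is Koszul and quasihereditary, and
has a duality fixing the simples. The graded multiplicities $[\Delta(T):L(S)]$
and $(P(S):\Delta(T))$ equal $q^{|\kappa|}$ if $T=S^\kappa$, and are zero if
$T\notin Q(S)$.
\item[(O2)] \cite[Sections 1.1 and 3.11]{bgs} The Koszul dual of $\bA_N$ is the
basic algebra of a singular integral block of ordinary category $\cO$, in which
$\emptyset$ labels the antidominant simple module. The graded multiplicity
$p_{S,T}$ of the simple labelled by $S$ in the Verma module labelled by $T$ is
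zero unless $S\leq T$, and then has degree exactly $\ell(T)-\ell(S)$. Moreover
\begin{equation}\label{inverse}
p_{\emptyset,T}=q^{\ell(T)}\qquad\text{and}\qquad
\sum_\kappa(-q)^{|\kappa|}p_{S,T^\kappa}=\delta_{S,T}.
\end{equation}
\end{enumerate}

Given an ideal $I$, choose $N$ so that its members lie in $[N]$ and set
$$A_I=e_I\bA_Ne_I,\qquad\text{where }e_I=\sum_{S\in I}e_S.$$
This does not depend on $N$, since in the diagram basis of \cite{esd} increasing
$N$ only adds undecorated lines on the right.

By the truncation theory of quasihereditary algebras \cite[Appendix]{donkin},
$A_I$ is quasihereditary with standard modules $e_I\Delta(T)$, $T\in I$, and it
inherits the duality and multiplicities in (O1). We keep the notation $L$,
$\Delta$, $P$ for its modules. Let $A_I^!$ be the basic algebra of the Serre
subcategory of the singular block generated by the simples labelled by $I$. The
same theory shows that this is a highest weight category, with Verma modules as
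standard objects, whose extension groups agree with those in $\cO$. Hence $A_I^!$
is Koszul with dual $A_I$, and so $A_I$ is Koszul with extension algebra $A_I^!$.
Reciprocity for $A_I^!$ now gives
\begin{equation}\label{poincare}
E_I(S,S'):=\sum_{i\geq 0}q^i\dim\Ext^i_{A_I}(L(S),L(S'))
=\sum_{T\in I}p_{S,T}\,p_{S',T}.
\end{equation}
By (O1), $\Ext^1(L(S),L(S'))$ is non-zero exactly when $S$ and $S'$ are adjacent.

A complex function on a set $X$ of vectors is \emph{affine} if it is the
restriction of a polynomial of degree at most one. We write $\Aff(X)$ for the
space of such functions. Put $\omega_1=12$, $\omega_2=23$, and $\omega_j=1j$ for
$j\geq3$.

\begin{lem}\label{local}
(i) A function on an ideal $I$ which is affine on $Q(S)$ for every $S\in I$ is
affine.\\
(ii) The number $p_{\omega_i,T}(1)$ is the coefficient of $\alpha_i$ in $T$.
\end{lem}
\begin{proof}
If $d(S)\leq1$ then $|S|\leq2$, and a set $\{i,j\}$ with $2\leq i<j$ and $j\geq4$
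has two cups. By inspection of the remaining sets, only $\emptyset$ has no cups,
and the sets with one cup are the $\omega_i$. Flipping the cup of $\omega_i$
subtracts $\alpha_i$.

(i) As $\emptyset$ and the $\omega_i$ are affinely independent, we may subtract
an affine function and assume that our function vanishes on those which lie in
$I$. Any other $S\in I$ is an affine combination of smaller elements of $Q(S)$,
so the function is zero by induction.

(ii) Let $f(T)$ be the coefficient of $\alpha_i$ in $T$. The sum
$\sum_\kappa(-1)^{|\kappa|}f(T^\kappa)$ vanishes if $d(T)\neq1$, and equals
$\delta_{i,j}$ if $T=\omega_j$. This is the recursion (\ref{inverse}) at $q=1$.
\end{proof}

\begin{lem}\label{height}
If $A_I$ and $A_J$ are derived equivalent then $h(I)=h(J)$.
\end{lem}
\begin{proof}
Write $A=A_I$ and $h=h(I)$. By (\ref{poincare}) the global dimension of $A$ is
$2h$, and $\Ext^{2h}(L(\emptyset),L(\emptyset))\neq0$. The bimodule $A$ therefore
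has projective dimension $2h$ \cite{happel}. So $\HH^i(A)=0$ for $i>2h$, while
$\HH^{2h}(A)$ maps onto
$$\HH^{2h}(A,A/\operatorname{rad}A)=\bigoplus_S\Ext^{2h}(L(S),L(S))\neq0.$$
The result follows, as Hochschild cohomology is a derived invariant
\cite{rickfun}.
\end{proof}

\section{Threshold ideals for the Brauer algebra}\label{threshold}

If $\delta\notin\ZZ$ then every block $B$ of $B_n(\delta)$ is a matrix algebra,
and we put $I(B)=\{\emptyset\}$. From now on $\delta\in\ZZ$.

The cell modules $\Delta_n(\lambda)$ are labelled by the partitions of
$n,n-2,\ldots$. So are the simple modules, except that the empty partition is
omitted when $\delta=0$ and $n>0$. Following \cite{cdm2,cdm3}, let $\rho_\delta$
have $i$th entry $1-i-\delta/2$, and attach to $\lambda$ the strictly decreasing
sequence $x(\lambda)=\lambda^T+\rho_\delta$. Two cell modules lie in the same
block if and only if their sequences differ by a finite permutation and an even
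number of sign changes \cite{cdm,cdm2}.

A pair of entries $\pm b\neq0$ of $x(\lambda)$ is a \emph{doubleton}, and the
other entries are \emph{singletons}. Let $b_1<b_2<\cdots$ be the moduli of the
singletons. Put $a_i=b_i$ for $i\geq2$, and $a_1=b_1$ or $-b_1$ according as the
number of positive singletons is even or odd. The doubletons and the $a_i$ depend
only on the block $B$ of $\lambda$. There is a unique $S=S(\lambda)\in\cP$ such
that the $i$th singleton is $a_i$ for $i\in S$ and $-a_i$ for $i\notin S$. If we
ignore the bound on $|\lambda|$, then $\lambda\mapsto S(\lambda)$ is a bijection
from the partitions in an orbit to $\cP$. Let $\lambda_0$ correspond to
$\emptyset$, and put $a(S)=\sum_{i\in S}a_i$. Then
$|\lambda|=|\lambda_0|+2a(S(\lambda))$, and so the cell modules of $B$ are
labelled by
\begin{equation}\label{IB}
I(B)=\{S\in\cP:a(S)\leq\tau\},\qquad\text{where }\tau=(n-|\lambda_0|)/2.
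\end{equation}

A \emph{threshold ideal} is an ideal of the form $\{S\in\cP:a(S)\leq\tau\}$ for
some real numbers $\tau$ and $|a_1|<a_2<a_3<\cdots$. Thus $I(B)$ is a threshold
ideal. The exceptional block of $B_{2m}(0)$ has $a_i=i-1$ and
$I(B)=\{S:\ell(S)\leq m\}$.

\begin{thm}[Ehrig--Stroppel, Enright--Shelton]\label{model}
Let $B$ be a block of $B_n(\delta)$ and $I=I(B)$. If $B$ is not exceptional then
it is Morita equivalent to $A_I$, by an equivalence taking $\Delta_n(\lambda)$ to
$\Delta(S(\lambda))$. If $B$ is exceptional then it is Morita equivalent to
$(1-e_\emptyset)A_I(1-e_\emptyset)$.
\end{thm}

This is a restatement of known results in our labelling. By \cite[Theorem B and
Section 5]{esk} and \cite{esnw}, for every integer $\delta$ the algebra
$B_n(\delta)$ is the endomorphism algebra of a projective module in parabolic
category $\cO$ for $\mathfrak{gl}_m\subset\mathfrak{so}_{2m}$, with $m$ large.
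The indecomposable summands are the projective covers of the simples with
$\rho$-shifted highest weight $-x(\lambda)$, cut off after $m$ entries, where
$\lambda$ labels a simple $B_n(\delta)$-module. Parabolic Verma modules
correspond to cell modules. Deleting the doubletons is realised by an equivalence
with a regular block of smaller rank (\cite{ensh,enright}, see also \cite{bh}).
This regular block has dominant weight $(a_1,a_2,\ldots,a_N)$, and translation to
the principal block gives the labels $S(\lambda)$.

\begin{prop}\label{realise}
Let $I$ be a threshold ideal and $\delta\in\ZZ$. For some $n$ there is a block
$B$ of $B_n(\delta)$ with $I(B)=I$ and $a_1\neq0$. In particular $B$ is not
exceptional.
\end{prop}
\begin{proof}
Choose $N\geq2$ so that the members of $I$ lie in $[N]$. Consider the points
$(a_1,\ldots,a_N,\tau)$ with $0<|a_1|<a_2<\cdots<a_N$, such that $a(S)<\tau$ for
$S\in I$ and $a(S)>\tau$ for the other even subsets of $[N]$. They form a
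non-empty open cone, so there is one with $a_i\in\frac\delta2+\ZZ$ and
$\tau\in\ZZ$.

For $i>N$ put $a_i=\frac\delta2+2r+i-1$. If the integer $r$ is large then
$a_{N+1}>a_N$ and $a_1+a_{N+1}>\tau$, so that $I=\{S:a(S)\leq\tau\}$. Also, for
large $r$ we can choose distinct positive
$u_1,\ldots,u_r\in\frac\delta2+\ZZ$ which are not among the $|a_i|$. Arrange the
numbers $-a_i$ and $\pm u_j$ in decreasing order. For $i>N$ the entry $-a_i$ is
in position $i+2r$, where it agrees with $\rho_\delta$. The sequence is therefore
$x(\lambda_0)$ for a partition $\lambda_0$, and we take its block for
$n=|\lambda_0|+2\tau$.
\end{proof}

\begin{lem}\label{triality}
The algebras $A_{C_4}$ and $A_{F_4}$ are isomorphic.
\end{lem}
\begin{proof}
Take $N=4$. The Levi subalgebra has simple roots $\alpha_2,\alpha_3,\alpha_4$, so
the diagram automorphism exchanging $\alpha_2$ and $\alpha_4$ induces a
self-equivalence of the principal block. On labels it fixes $\emptyset$, $12$ and
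$13$, and exchanges $14$ and $23$.
\end{proof}

\begin{lem}\label{except}
An exceptional block is not derived equivalent, or stably equivalent of Morita
type, to any other block of a Brauer algebra.
\end{lem}
\begin{proof}
Both kinds of equivalence preserve the Grothendieck group modulo the classes of
projectives, and hence the absolute value of the Cartan determinant. The Cartan
matrix of $A_I$ is $C=D^TD$, where the decomposition matrix $D$ is unitriangular,
so $\det C=1$. By (\ref{inverse}) the entries of $D^{-1}$ are the $p_{S,T}(-1)$.
The Cartan determinant of an exceptional block is thus the cofactor
$$(C^{-1})_{\emptyset,\emptyset}=\sum_{T\in I}p_{\emptyset,T}(-1)^2=|I|.$$
For $n=2m>0$ this is at least $2$, and it increases strictly with $m$.
\end{proof}

\section{Deformations and central characters}\label{deform}

In this section $I$ is a threshold ideal, $A=A_I$, and $R=\CC[[t]]$. A
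\emph{deformation} of $A$ is an $R$-algebra $\wt A$, free of finite rank over
$R$, with an identification $\wt A/t\wt A=A$. No grading on $\wt A$ is assumed.
We call $\wt A$ \emph{generic} if $\CC((t))\otimes_R\wt A$ is split semisimple.

Since $\Ext^i_A(\Delta(T),\Delta(T))=0$ for $i=1,2$, each standard module lifts
to an $R$-free $\wt A$-module $\wt\Delta(T)$. The lift is unique up to
isomorphism, and the same holds modulo each power of $t$. Its endomorphism ring
is $R$, so the centre of $\wt A$ acts on it by a character
$\chi_T:Z(\wt A)\to R$. For $z\in Z(\wt A)$ let $f_z(T)$ be the coefficient of
$t$ in $\chi_T(z)$. We obtain a space of functions on $I$,
$$V(\wt A)=\{f_z:z\in Z(\wt A)\}.$$

\begin{prop}\label{enough}
There is a generic deformation $\wt A$ with $V(\wt A)\supseteq\Aff(I)$.
\end{prop}
\begin{proof}
Take a block of $B_n(\delta)$ as in Proposition \ref{realise}. By Theorem
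\ref{model} there is an idempotent $e$ in this block with $eB_n(\delta)e\cong A$
and $e\Delta_n(\lambda)\cong\Delta(S(\lambda))$. Lift it to an idempotent
$\tilde e$ of the $R$-algebra $B_n(\delta+t)$, and put
$\wt A=\tilde eB_n(\delta+t)\tilde e$. This is generic by \cite{wenzl}, and the
cell modules over $R$ provide the lifts of the standard modules.

Let $y_1,\ldots,y_n$ be Nazarov's Jucys--Murphy elements in $B_n(\delta+t)$. For
an odd polynomial $\psi$ the element $\sum_k\psi(y_k)$ is central, and acts on
the cell module for $\lambda$ by $\sum\psi(\frac{\delta+t-1}2+c)$, where $c$ runs
over the contents of the boxes of $\lambda$ \cite[Section 2]{nazarov}. Given an
even polynomial $g$, take $\psi(u)=g(u-\frac12)-g(u+\frac12)$. The sum telescopes
down each column of $\lambda$ to give
$$\sum_i\Bigl(g\bigl(x(\lambda)_i-\tfrac t2\bigr)
-g\bigl((\rho_\delta)_i-\tfrac t2\bigr)\Bigr).$$
Passing from $\lambda_0$ to $\lambda$ replaces $-a_i$ by $a_i$ for each
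$i\in S(\lambda)$. The resulting element $z\in Z(\wt A)$ therefore has
$$f_z(S)=f_z(\emptyset)-\sum_{i\in S}g'(a_i).$$
The $|a_i|$ are distinct and non-zero, and $g'$ is an arbitrary odd polynomial,
so any finite number of the $g'(a_i)$ can be prescribed. The constant functions
come from the multiples of $t$.
\end{proof}

We next show that no deformation gives anything more. Write $\HH^2(A)_j$ for the
part of $\HH^2(A)$ represented by cocycles which raise the Koszul degree by $j$.

\begin{lem}\label{hh}
We have $\HH^2(A)_j=0$ for $j<-2$, and $\dim\HH^2(A)_{-2}\leq1$.
\end{lem}
\begin{proof}
As $A$ is Koszul, the term in homological degree $2$ of its minimal bimodule
resolution is generated in degree $2$. This gives the first claim, and also
$\HH^2(A,A_{>0})_{-2}=0$. Hence the natural map
$$\HH^2(A)_{-2}\longrightarrow\HH^2(A,A_0)\subseteq\Ext^2_A(A_0,A_0)$$
is injective. Its image is central in $\Ext^*_A(A_0,A_0)=A_I^!$, because
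Hochschild cohomology acts graded centrally on extension algebras
\cite[Section 1]{ss}.

Each projective $A_I^!$-module is filtered by Verma modules, and the socle of a
Verma module is the antidominant simple. So the regular $A_I^!$-module embeds in
a direct sum of copies of the injective module $\Hom_\CC(e_\emptyset A_I^!,\CC)$.
A central element $\zeta$ with $e_\emptyset\zeta=0$ kills this injective, and so
is zero. Thus the centre of $A_I^!$ embeds in $e_\emptyset A_I^!e_\emptyset$. By
(\ref{poincare}) this has graded dimension $\sum_{T\in I}q^{2\ell(T)}$, and $12$
is the only set of length one.
\end{proof}

\begin{prop}\label{nomore}
For every deformation $\wt A$ we have $V(\wt A)\subseteq\Aff(I)$.
\end{prop}
\begin{proof}
We use normalised Hochschild cochains relative to the semisimple subalgebra
$A_0$. These are $A_0$-bimodule maps on tensor powers of $A$ over $A_0$ which
vanish when an argument lies in $A_0$. A $2$-cocycle $\xi$ defines a product
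$a*b=ab+t\xi(a,b)$ on $A\oplus tA$, where $t^2=0$. The formula
$a*m=am+t\eta(a,m)$ makes $\Delta(T)\oplus t\Delta(T)$ a module for this product
provided that
\begin{equation}\label{eta}
\xi(a,b)m=a\eta(b,m)-\eta(ab,m)+\eta(a,bm).
\end{equation}
Since $\Ext^2(\Delta(T),\Delta(T))=0$ there is always a normalised solution
$\eta$. If $\xi$ is homogeneous, then $\eta$ can be taken homogeneous of the same
degree.

Fix a cocycle $\theta$ of degree $-2$ whose class spans $\HH^2(A)_{-2}$, and for
each $T$ a solution $\eta_T$ of degree $-2$ of (\ref{eta}) with $\xi=\theta$. Now
fix $S\in I$. By (O1) the algebra $e_SAe_S$ has graded dimension
$(1+q^2)^{d(S)}$, and for $T\in Q(S)$ the space $e_S\Delta(T)$ is spanned by a
single homogeneous vector $m_T$. For $y\in e_SA_2e_S$ define a function
$\gamma_y$ on $Q(S)$ by
$$\eta_T(y,m_T)=\gamma_y(T)m_T.$$
Let $W_S$ be the span of the $\gamma_y$ and the constants. It has dimension at
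most $d(S)+1$, and its definition does not involve $\wt A$.

We claim that $f_z|_{Q(S)}\in W_S$ for every deformation $\wt A$ and every
$z\in Z(\wt A)$. By Lemma \ref{hh}, the algebra $\wt A/t^2\wt A$ is defined by a
cocycle which is the sum of $c\theta$, for some $c\in\CC$, and terms of degree at
least $-1$. By the uniqueness of lifts, $\wt\Delta(T)/t^2\wt\Delta(T)$ is then
defined by a cochain $\eta$ which is the sum of $c\eta_T$ and terms of degree at
least $-1$. Modulo $t^2$ write $ze_S=y+ty'$ with $y,y'\in e_SAe_S$, and use
subscripts for homogeneous components, regarding $y_0$ and $y'_0$ as scalars.
Elements of $e_SAe_S$ of positive degree kill $m_T$, so
$$z*m_T=y_0m_T+t\bigl(y'_0m_T+\eta(y,m_T)\bigr).$$
The vector $\eta(y,m_T)$ lies in $\CC m_T$, so only the terms which preserve
degree contribute. As $y_1=0$, the only such term is $c\eta_T(y_2,m_T)$. Thus
$f_z=y'_0+c\gamma_{y_2}$ on $Q(S)$, which proves the claim.

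Applying the claim to the deformation in Proposition \ref{enough} gives
$\Aff(Q(S))\subseteq W_S$, and equality follows by comparing dimensions. So for
an arbitrary deformation each $f_z$ is affine on each $Q(S)$, and Lemma
\ref{local}(i) completes the proof.
\end{proof}

An \emph{affine equivalence} between finite sets of vectors is a bijection which
identifies their spaces of affine functions. Equivalently, it extends to an
affine isomorphism between their affine spans.

\begin{thm}\label{config}
Let $I$ and $J$ be threshold ideals. If $A_I$ and $A_J$ are derived equivalent
then $I$ and $J$ are affinely equivalent.
\end{thm}
\begin{proof}
First let $\wt A$ be any generic deformation of $A_I$. The modules
$\CC((t))\otimes\wt\Delta(T)$ have only scalar endomorphisms, and so are simple.
They are distinguished by the ranks of lifts of the idempotents $e_S$. They
exhaust the simple modules, since $\dim A_I=\sum_T(\dim\Delta(T))^2$. Hence the
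$\chi_T$ are distinct, and are all of the $R$-algebra maps $Z(\wt A)\to R$.

Now take $\wt A$ as in Proposition \ref{enough}. By \cite{rickmor} the algebra
$A_J$ is the endomorphism algebra of a tilting complex over $A_I$. By Rickard's
lifting theorem \cite[Section 3]{ricklift} this lifts to a tilting complex over
$\wt A$, whose endomorphism algebra $\wt A'$ is a deformation of $A_J$. After
inverting $t$ we have the endomorphism algebra of a complex over a split
semisimple algebra, so $\wt A'$ is generic.

The derived equivalence gives an isomorphism of $R$-algebras
$Z(\wt A)\cong Z(\wt A')$ \cite{rickfun}. Matching the characters, we obtain a
bijection $\phi:I\to J$ with $V(\wt A)=\phi^*V(\wt A')$. Proposition \ref{nomore}
for $J$ now gives
$$\Aff(I)\subseteq\phi^*\Aff(J).$$
By symmetry $\dim\Aff(J)\leq\dim\Aff(I)$, so the inclusion is an equality.
\end{proof}

\section{The affine geometry of ideals}\label{affine}

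Our goal in this section is to recover an ideal from its affine equivalence
class. The threshold property is not needed for this. We regard subsets of $[N]$
as vertices of the cube $\{0,1\}^N$, and begin with the equivalences which come
from symmetries of the cube.

\begin{lem}\label{cube}
Let $N\geq2$, and let $X$ and $X'$ be non-empty downward closed families of
subsets of $[N]$, all of whose members have the same parity. If a symmetry $w$ of
the cube takes $X$ to $X'$ then $X=X'$.
\end{lem}
\begin{proof}
Move the origin to the centre of the cube. As $w$ preserves parity it lies in the
Weyl group of type $D_N$. The inner product of a vertex with $\alpha_i$ is $0$ or
$\pm1$, and when it is $1$ the reflection $s_i$ takes the vertex to a smaller one.
So the sum $\beta$ of the vertices in $X$ satisfies $(\beta,\alpha_i)\leq0$, with
equality only if $s_iX=X$. The same applies to $X'$, whose sum is $w\beta$. A
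closed chamber meets each orbit once, so $w\beta=\beta$. Hence $w$ is a product
of simple reflections fixing $\beta$, and each of these preserves $X$.
\end{proof}

An affine equivalence need not be an isometry, so we look for the coordinate
functions among the affine functions with values in $\{0,1\}$. Call a subset of
$X$ a \emph{side} if its indicator function is affine. Affine equivalences
preserve sides.

Call an ideal $I$ \emph{reduced of rank $N$} if its members lie in $[N]$ and it
contains $34$ and $\{2,N\}$. Its affine span is then $\RR^N$. The two-element
members of $I$ are the edges of a graph $G(I)$ on $[N]$, which we identify with
its set of edges. In this graph $[4]$ is a clique, the vertices $1$ and $2$ are
joined to all others, and every member of $I$ is a clique. For an independent set
$\Gamma$ of vertices put
$$U_\Gamma=\{S\in I:S\cap\Gamma\neq\emptyset\},\qquad
Y_\Gamma=I\setminus U_\Gamma,\qquad
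H_\Gamma=\{\emptyset\}\cup(G(I)\cap U_\Gamma).$$
We write $U_b$ for $U_{\{b\}}$, and so on.

\begin{lem}\label{sides}
Let $I$ be reduced. The sets $U_\Gamma$ and $Y_\Gamma$ are sides of $I$. Any
other side is $H_\Gamma$ or its complement, for some independent $\Gamma$ meeting
every four-element member of $I$, and there are no such sides if $2345\in I$. The
sides of $G(I)$ are its intersections with the $U_\Gamma$ and $Y_\Gamma$.
\end{lem}
\begin{proof}
The indicator function of $U_\Gamma$ is $S\mapsto|S\cap\Gamma|$, which is affine.
Conversely, after taking a complement, the indicator function of a side has the
form $f(S)=\sum_{i\in S}w_i$. Every vertex lies in a triangle, so
$w_i\in\{-\frac12,0,\frac12,1\}$. As the graph is connected, either all or none
of the $w_i$ are integers. Accordingly $f(S)=|S\cap\Gamma|$ or
$f(S)=\frac12|S|-|S\cap\Gamma|$ for some $\Gamma$, and the values on edges show
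that $\Gamma$ is independent.

In the second case $f\leq1$ forces every member to have at most four elements,
and $\Gamma$ to meet those with four. The zero set of $f$ is then $H_\Gamma$. If
$2345\in I$ this is impossible, as $[5]$ is a clique all of whose four-element
subsets lie in $I$. Finally, every affine function on $G(I)$ is linear, so the
same calculation applies to it.
\end{proof}

\begin{lem}\label{large}
Let $I$ and $J$ be reduced.\\
(i) If $G(I)$ and $G(J)$ are affinely equivalent then they are equal.\\
(ii) If $I$ and $J$ contain $2345$ and are affinely equivalent then they are
equal.
\end{lem}
\begin{proof}
Let $X$ be $G(I)$ in (i) and $I$ in (ii), and let $\phi:X\to X'$ be the
equivalence. We intersect $U_\Gamma$ and $Y_\Gamma$ with $X$ without changing
notation, so that these are all the sides of $X$.

We first find the partitions of $X$ into non-empty sides. Two sides $Y_\Gamma$
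and $Y_{\Gamma'}$ always share an edge of the clique $[4]$. As every vertex lies
in a triangle, $U_\Gamma$ is disjoint from $Y_{\Gamma'}$ if and only if
$\Gamma\subseteq\Gamma'$. Also $U_\Gamma$ is disjoint from $U_{\Gamma'}$ if and
only if $\Gamma$ and $\Gamma'$ are disjoint with independent union. So a
partition consists of a single $Y_\Gamma$ together with the $U_{\Gamma'}$, for
$\Gamma'$ running over a partition of $\Gamma$. Those which cannot be refined are
$\{Y_\Gamma\}\cup\{U_b:b\in\Gamma\}$, with $\Gamma$ a maximal independent set.

Let $N$ be the rank of $I$, and let $k\geq4$ be maximal such that $[k]$ is a
clique. Then $\{k,\ldots,N\}$ is independent, and a vertex $j\geq k$ has
neighbourhood $[m_j]$, where $k-1=m_k\geq\cdots\geq m_N\geq2$. The maximal
independent sets are
$$\Gamma_i=\{i\}\cup\{j>k:m_j<i\}\qquad(1\leq i\leq k).$$
Denote the corresponding partitions by $\pi_1,\ldots,\pi_k$. There are two cases.
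\begin{enumerate}
\item[(a)] If $N>k$ and $m_{k+1}=k-1$, then $\pi_k$ has more parts than any other
$\pi_i$. Put $r=k-1$.
\item[(b)] Otherwise $\pi_{k-1}$ and $\pi_k$ both have the greatest number of
parts, and the parts occurring in more than one $\pi_i$ are the $U_j$ with $j>k$.
Put $r=k$.
\end{enumerate}
Divide $X$ into \emph{layers} $X_0=\{S\in X:S\subseteq[r]\}$ and $X_j=U_j$ for
$j>r$. In case (a) these are the parts of $\pi_k$. In case (b) they are the
repeated parts and the complement of their union. Thus $X'$ has the same $k$,
falls under the same case, and $\phi$ takes layers to layers.

Put $m_0=r$. For $j>r$, delete $j$ from the members of $X_j$, so as to regard it
as a downward closed family of odd subsets of $[m_j]$. Let $i\leq r$. Each layer
with $m_j<i$ is a part of $\pi_i$. The two remaining parts $U_i$ and
$Y_{\Gamma_i}$ divide every other layer into two non-empty pieces, according to
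the $i$th coordinate. Now $\phi$ takes $\pi_i$ to $\pi'_{\sigma(i)}$ for a
permutation $\sigma$ of $[r]$. It follows that if $\phi(X_j)=X'_{j'}$ then
$\sigma[m_j]=[m'_{j'}]$, and so $m_j=m'_{j'}$. It also follows that, for
$i\leq m_j$, the $\sigma(i)$th coordinate of $\phi(S)$ on $X_j$ is either the
$i$th coordinate of $S$ or its complement, with the choice depending only on $i$.
So $\phi$ acts on $X_j$ by a symmetry of $\{0,1\}^{m_j}$, and this is the same
symmetry for all layers with $m_j=r$.

In case (b) the only layer with $m_j=r$ is $X_0$. In case (a) such layers include
one even family and at least two odd ones, for both $X$ and $X'$, so the common
symmetry preserves parity. In either case $\phi(X_0)=X'_0$. We deduce that
$X_0=X'_0$, since in (i) both are the complete graph on $[r]$, and in (ii) Lemma
\ref{cube} applies. By the same lemma each odd layer equals its image. The odd
layers are nested, $X_{r+1}\supseteq X_{r+2}\supseteq\cdots$, and similarly for
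$X'$. Hence $X_j=X'_j$ for all $j$.
\end{proof}

When $2345\notin I$ there are extra sides, and we use one of them as a frame.

\begin{lem}\label{middle}
Let $I$ and $J$ be reduced and affinely equivalent. If $1234\in I$,
$2345\notin I$ and $1235\in J$, then $I=J$.
\end{lem}
\begin{proof}
The ideals have the same rank $N$, and the equivalence $\phi$ extends to an
affine automorphism of $\RR^N$. The members of $I$ have at most four elements,
and those with four contain $1$. So the set
$\Sigma=\{\emptyset,12,\ldots,1N\}$ of neighbours of $\{1\}$ in the cube is a
side of $I$, with indicator function $1-\frac12|S|+|S\cap\{1\}|$. It consists of
$N$ affinely independent points. Each of these is the intersection of $\Sigma$
with a side, namely $Y_1$ or some $U_j$.

The side $Z=\phi(\Sigma)$ of $J$ has the same affine properties. We claim that it
too is the set of neighbours of an odd vertex of the cube. We go through the
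possibilities in Lemma \ref{sides}, using the relations
\begin{equation}\label{par}
\{i,u\}+\{j,v\}=\{i,v\}+\{j,u\},\qquad \{i,4\}+1235=\{i,5\}+1234.
\end{equation}
No four distinct points of $Z$ can satisfy such a relation.

Suppose that $Z$ is $U_\Gamma$, $H_\Gamma$ or $Y_\Gamma$. Then $\Gamma$ has a
single element $b$. Indeed, in the first two cases distinct $u,v\in\Gamma$ would
give $1u,2u,1v,2v\in Z$, and in the third we use that $Z$ spans a hyperplane.

\emph{The case $Z=Y_b$.} If $b\geq4$ then $Z$ contains all even subsets of $1234$
or of $1235$. If $b\leq3$ it contains the four edges between
$[3]\setminus\{b\}$ and $\{4,5\}$. Both contradict (\ref{par}).

\emph{The case $Z=U_b$.} The second relation in (\ref{par}) excludes $b\leq3$, so
$b\geq4$. As $Z$ contains at most $N-1$ edges, it contains a larger set, and hence
contains $123b$. Choose $c\in\{4,5\}\setminus\{b\}$. Since $Z$ spans a hyperplane,
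one of its members contains $c$, and so $\{b,c\}\in Z$. Let $f$ be the indicator
function of a side meeting $Z$ only in $123b$, with linear coefficients $w_i$. It
vanishes on $1b$, $2b$, $3b$ and $\{b,c\}$, so $w_1=w_2=w_3=w_c=\frac12$. Then
$f(123c)-f(\emptyset)=2$, a contradiction.

\emph{The case $Z=H_b$.} All $N$ points of $Z$ are neighbours of $\{b\}$, as
claimed.

It remains to consider $Z=J\setminus H_\Gamma$, which contains $1234$, $1235$ and
all edges missing $\Gamma$. If $\Gamma$ meets $[3]$ then it contains no other
element of $[5]$, and the second relation in (\ref{par}) gives a contradiction.
So $\Gamma$ misses $[3]$ and contains $4$ and $5$. Then $45\notin J$, and every
member of $J$ with more than two elements is of the form $123j$. If some $j\geq4$
were not in $\Gamma$ we would have $13,23,1j,2j\in Z$. Thus
$\Gamma=\{4,\ldots,N\}$, and all $N$ points of $Z$ are neighbours of $123$. This
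proves the claim.

There is therefore a parity preserving symmetry $w$ of the cube which agrees with
$\phi$ on $\Sigma$. The map $w^{-1}\phi$ fixes the hyperplane spanned by $\Sigma$
pointwise, and so acts by a translation on the parallel hyperplane containing
$I\setminus\Sigma$. Each coordinate takes both values $0$ and $1$ on
$I\setminus\Sigma$, and the translated set lies in the cube, so the translation is
zero. Hence $J=wI$, and Lemma \ref{cube} applies.
\end{proof}

\begin{thm}\label{rigid}
If ideals $I$ and $J$ are affinely equivalent, then either $I=J$, or
$\{I,J\}=\{C_m,F_m\}$ for some $m\geq4$.
\end{thm}
\begin{proof}
We may assume that $|I|>1$. Let $\nu(I)$ be the greatest number of pairs of
distinct members of $I$ having the same sum. This is an affine invariant. Along
the chain $24<34<1234$, we have $\nu(I)=1$, $2$, $3$, or at least $4$, according
as $I$ contains none, one, two, or all three of these sets. For if $1234\notin I$
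then every non-empty member of $I$ has two elements, and the only coincidences are
among the three ways of splitting four elements into pairs.

If $\nu=1$ then each ideal is $C_m$ or $F_m$, with $m=|I|$. If $\nu=2$ then
$I=C_N\cup\{\{2,j\}:3\leq j\leq M\}$ for some $M\leq N$. This is determined by
its dimension $N$ and its size.

Now let $\nu\geq3$, and let $M$ be maximal with $\{2,M\}\in I$. The members of
$I$ contained in $[M]$ form a reduced ideal $I^\circ$. The others are
$\{1,M+1\},\{1,M+2\},\ldots$, and they occur in no affine dependency. On the
other hand $12$, $34$, and the sets $1j$ and $2j$ for $3\leq j\leq M$, all occur
in dependencies, and they span the hyperplane of $\RR^M$ containing $G(I^\circ)$.
If $1234\in I$ we also have $\emptyset+1234=12+34$. So the set of points of $I$
occurring in a dependency is $G(I^\circ)$ if $\nu=3$, and $I^\circ$ if
$\nu\geq4$. As $I$ is determined by this set and by $|I|$, the case $\nu=3$
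follows from Lemma \ref{large}(i). We may therefore assume that $I$ and $J$ are
reduced of rank $N$ and contain $1234$.

If both contain $2345$ we use Lemma \ref{large}(ii). So suppose that
$2345\notin I$. By Lemma \ref{middle} we may assume that $1235\notin J$. Then
$2345\notin J$, so by the same lemma we may also assume that $1235\notin I$. Now
$1234$ is the only member of either ideal with more than two elements.

If $35\notin J$, then $J$ consists of the even subsets of $[4]$ and the sets $1j$
and $2j$ for $5\leq j\leq N$. So $J\subseteq I$, and $J=I$. Suppose that
$35\in J$. In either ideal, the only four pairs with a common sum are the
complementary pairs of even subsets of $[4]$, so the equivalence permutes these
pairs. Removing the pair $\{\emptyset,1234\}$ from $I$ lowers its dimension.
Removing any of the other three from $J$ does not, for there remain $\emptyset$,
$15$, $25$, $35$, an edge inside $[3]$, and one of $1j$ and $2j$ for each
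$j\geq4$. The equivalence thus preserves $\{\emptyset,1234\}$ and takes $G(I)$ to
$G(J)$. We conclude by Lemma \ref{large}(i).
\end{proof}

\begin{cor}\label{derived}
Let $I$ and $J$ be threshold ideals. If $A_I$ and $A_J$ are derived equivalent
then $I=J$ or $\{I,J\}=\{C_4,F_4\}$.
\end{cor}
\begin{proof}
By Theorems \ref{config} and \ref{rigid} we need only separate $C_m$ from $F_m$
when $m\geq5$. Here $h(C_m)=m-1$ and $h(F_m)=m-2$, so Lemma \ref{height} applies.
\end{proof}

\section{Stable equivalence and the classification of blocks}\label{stable}

A \emph{stable equivalence of Morita type} between algebras $A$ and $A'$ is given
by bimodules ${}_{A'}X_A$ and ${}_AY_{A'}$, projective on each side, with
$Y\otimes_{A'}X\cong A\oplus\Pi$ and $X\otimes_AY\cong A'\oplus\Pi'$ for
projective bimodules $\Pi$ and $\Pi'$. We may discard any projective summands of
$X$ and $Y$. Suppose that neither algebra has a semisimple direct factor. Then by
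\cite{dmv} and \cite[Lemma 3.1]{hx} the exact functors $\Phi=X\otimes_A-$ and
$\Psi=Y\otimes_{A'}-$ are biadjoint, and $\Pi$ is injective as a left module.
Further, if $L$ is simple with $\Hom_A(\Pi,L)=0$, then $\Phi L$ is simple with
$\Hom_{A'}(\Pi',\Phi L)=0$. The same holds with $A$ and $A'$ exchanged.

In particular, if the projective cover of $L$ is not injective then $\Phi L$ is
simple and $\Psi\Phi L\cong L$. For $A=A_I$ and $A'=A_J$, call $S\in I$
\emph{visible} if $P(S)$ is not injective. For visible $S$ we have
$\Phi L(S)\cong L(S^*)$ for some $S^*\in J$, and adjointness gives
\begin{equation}\label{same}
E_I(S,T)=E_J(S^*,T^*)\qquad\text{for all visible $S$ and $T$.}
\end{equation}

\begin{lem}\label{visible}
Let $I$ be an ideal with $|I|>1$. Then $\emptyset$ is visible. If $24\in I$ then
$13$ and $23$ are visible, and if $34\in I$ then so is $12$. A member $1j$ of $I$
with $j\geq4$ is visible if $\{2,j-1\}\in I$.
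\end{lem}
\begin{proof}
Suppose that $P(S)$ is the injective hull of $L(S')$. By duality it has the same
composition factors as $P(S')$, and so $S'=S$ because the Cartan matrix is
invertible. The top degree component of $P(S)$ lies in the socle, so it is $L(S)$,
and its degree is $2d(S)$. Thus $S$ is visible if $P(S)$ has a composition factor
other than $L(S)$ in degree at least $2d(S)$.

By (O1), $P(\emptyset)$ has $L(12)$ in degree one. The other sets have one cup,
and we find the following factors in degree two. The module $P(13)$ has $L(24)$ in
$\Delta(13)$, and $P(12)$ has $L(34)$ in $\Delta(12)$. The module $P(23)$ has
$L(14)$ in $\Delta(13)$, and $P(1j)$ has $L(\{2,j-1\})$ in $\Delta(\{1,j-1\})$.
\end{proof}

\begin{lem}\label{far}
Let $j\geq4$. The coefficient of $q^{j-3}$ is non-zero in $E_I(23,\{2,j\})$ and
zero in $E_I(23,\{1,j+1\})$, whenever the sets concerned lie in $I$.
\end{lem}
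\begin{proof}
For the first claim take $T=\{2,j\}$ in (\ref{poincare}). For the second, put
$g(S)=\max S-|S|/2$, with $\max\emptyset=0$. We have
$g(\{1,j+1\})-g(23)=j-2$. As $A_I^!$ is generated in degrees zero and one, it is
enough to show that flipping a cup changes $g$ by at most one.

This is clear unless the cup joins $m=\max S$ to some $i$. If it is of the first
kind, then $i=m-1$ or $m-1\in S$, and the maximum drops by one. If it is of the
second kind, then each non-element below $m$ is joined to a larger element of
$S\setminus\{i,m\}$. So the largest element of $[m-1]\setminus\{i\}$, if there is
one, lies in $S$. The maximum then drops by one or two, while $|S|/2$ drops by
one.
\end{proof}

\begin{thm}\label{stab}
Let $I$ and $J$ be threshold ideals. If $A_I$ and $A_J$ are stably equivalent of
Morita type then $I=J$ or $\{I,J\}=\{C_4,F_4\}$.
\end{thm}
\begin{proof}
The algebra $A_I$ is indecomposable, and is semisimple only for
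$I=\{\emptyset\}$, so we may assume that $|I|,|J|>1$. The polynomial
$E_I(\emptyset,\emptyset)=\sum_{T\in I}q^{2\ell(T)}$ has degree $2h(I)$, while
$E_J(S,S)$ has degree at most $2h(J)-2\ell(S)$. So (\ref{same}) gives
$h(I)\leq h(J)-\ell(\emptyset^*)$. By symmetry $h(I)=h(J)$, and
$\emptyset^*=\emptyset$. It follows that
\begin{equation}\label{sizes}
|I|=|J|\qquad\text{and}\qquad\sum_{T\in I}\ell(T)=\sum_{T\in J}\ell(T).
\end{equation}
The lowest term of $E_I(S,\emptyset)$ has degree $\ell(S)$. Hence $S\mapsto S^*$
preserves length. By (\ref{same}) it is also injective, and preserves adjacency
and non-adjacency.

If neither ideal contains $24$ then we are done, as in Corollary \ref{derived}.
Otherwise let $M\geq4$ be maximal such that $\{2,M\}$ lies in one of the ideals,
say in $I$. Write
$$\sum_{T\in I}T=\sum_ic_i(I)\alpha_i.$$
We will show that $c_i(I)=c_i(J)$ for all $i$. By Lemma \ref{local}(ii) and
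(\ref{poincare}), if $\omega_i\in I$ then $c_i(I)$ is the value of
$E_I(\omega_i,\emptyset)$ at $q=1$. Therefore
\begin{equation}\label{ci}
c_i(I)=c_j(J)\qquad\text{if $\omega_i$ is visible and $\omega_i^*=\omega_j$.}
\end{equation}

First consider $2\leq i\leq M$. Here $\omega_i$ is visible by Lemma
\ref{visible}. Comparing lengths gives $13^*=13$ and $\{14^*,23^*\}=\{14,23\}$.
If $15\notin I$ then $M=4$, and $I$ consists of all sets below one of $24$, $34$
or $1234$. In each case $c_2(I)=c_4(I)$, so (\ref{ci}) gives what we need.

If $15\in I$ then it is visible. The sets of length four are $15$, which is
adjacent to $14$ but not to $23$, and $24$, which is adjacent to both. Hence
$15^*=15$, $14^*=14$ and $23^*=23$. Suppose that $5\leq j<M$ and
$\omega_j^*=\omega_j$. Then $\omega_{j+1}^*$ has length $j$ and lies above $1j$,
so it is $\{1,j+1\}$ or $\{2,j\}$. The latter is excluded by Lemma \ref{far} and
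(\ref{same}). By induction $\omega_i^*=\omega_i$ for $2\leq i\leq M$, and
(\ref{ci}) applies again.

Next consider $i=1$. If either ideal contains $34$, then $12$ is visible there.
As it is the only set of length one, we can apply (\ref{ci}) to $\Phi$ or to
$\Psi$. Otherwise all non-empty members have two elements, and
$c_1(I)=|I|-1=c_1(J)$.

Finally consider $i>M$. The members of $I$ not contained in $[M]$ are the sets
$1j$ with $M<j\leq M+u$, for some $u\geq0$. The number $u$ determines $c_i(I)$
for $i>M$, and $\sum_{i>M}c_i(I)=u(u+1)/2$. The same holds for $J$ with some
$u'$. By (\ref{sizes}) we have $\sum_ic_i(I)=\sum_ic_i(J)$, and so $u=u'$.

We have shown that $\sum_{T\in I}T=\sum_{T\in J}T$, and we finish as in
\cite{chow}. Write $I=\{S:a(S)\leq\tau\}$. The sets $I\setminus J$ and
$J\setminus I$ have the same size, and $a$ has the same sum over each. But
$a\leq\tau$ on the first and $a>\tau$ on the second, so both are empty.
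\end{proof}

We can now give the classification.

\begin{thm}\label{main}
Let $B$ be a block of $B_n(\delta)$ and $B'$ a block of $B_{n'}(\delta')$, for
any $n,n'\geq0$ and $\delta,\delta'\in\CC$. The following are equivalent.
\begin{enumerate}
\item[(i)] $B$ and $B'$ are Morita equivalent.
\item[(ii)] $B$ and $B'$ are derived equivalent.
\item[(iii)] $B$ and $B'$ are stably equivalent of Morita type.
\item[(iv)] Either both blocks are exceptional and $n=n'$, or neither is
exceptional and
$$I(B)=I(B')\qquad\text{or}\qquad\{I(B),I(B')\}=\{C_4,F_4\}.$$
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{model} and Lemma \ref{triality} show that (iv) implies (i), and (i)
implies both (ii) and (iii). Suppose that (ii) or (iii) holds. If either block is
exceptional then (iv) follows from Lemma \ref{except}. Otherwise it follows from
Theorem \ref{model}, together with Corollary \ref{derived} or Theorem \ref{stab}.
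\end{proof}

Combining this with Proposition \ref{realise} we obtain

\begin{cor}
Fix $\delta\in\ZZ$. Under any of the three kinds of equivalence, the classes of
non-exceptional blocks of the algebras $B_n(\delta)$, $n\geq0$, are in bijection
with the threshold ideals other than $F_4$. In particular, these classes do not
depend on $\delta$.
\end{cor}

\begin{rem}
Characteristic zero is necessary for the equivalence of (i) and (ii). Over a
field $k$ of characteristic $p$, with $\delta$ generic, the group algebra of the
symmetric group on $n$ letters is a direct factor of $B_n(\delta)$ \cite{kx}.
Blocks of symmetric groups of equal weight are derived equivalent \cite{cr}, but
in general they are not Morita equivalent.
\end{rem}

\section{A low rank calculation for $\delta=2$}

Let $\delta=2$ and $n=10$, and consider the blocks $B$ and $B'$ of the partitions
$\emptyset$ and $(1^2)$. We have
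$$x(\emptyset)=(-1,-2,-3,\ldots)\qquad\text{and}\qquad
x((1^2))=(1,-2,-3,\ldots),$$
so both weights lie in the fundamental alcove of \cite[Section 3]{cdm3}. For $B$
we find $a=(1,2,3,\ldots)$ and $\tau=5$, while for $B'$ we find
$a=(-1,2,3,\ldots)$ and $\tau=4$. By (\ref{IB}) the partitions in the two blocks
are as follows.
$$
\begin{array}{c|cccccc}
S&\emptyset&12&13&14&23&15\\ \hline
B&\emptyset&(2^3)&(3,2^2,1)&(4,2^2,1^2)&(3^2,2^2)&\\
B'&(1^2)&(2,1^2)&(3,1^3)&(4,1^4)&&(5,1^5)
\end{array}
$$
Thus $I(B)=F_5$ and $I(B')=C_5$. Each block has five simple modules, but the
Ext-quiver of $B$ has a branch point at $13$, while that of $B'$ is a line. So
they are not Morita equivalent, and by Theorem \ref{main} they are not equivalent
in either of the weaker senses.

The last assertion of \cite[Corollary 6.8]{cdm3} would make these blocks Morita
equivalent. (Parts (i)--(iii) of that corollary are not affected.) The truncation
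(\ref{IB}) depends on the values of the $a_i$, and these vary within a facet. The
set $S(\lambda)$, however, depends only on the facet of $x(\lambda)$. So two
blocks meeting a common facet have the same ideal precisely when they meet the
same set of facets. By Theorem \ref{main}, for $\delta\neq0$ this condition is
sufficient for Morita equivalence, and apart from the pair $\{C_4,F_4\}$ it is
also necessary.

\end{document}
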